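# One martingale suffices: the central limit theorem and analytic diffusivity for biased one-dimensional random walks in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Faggionato–Salvi theorem on the annealed central limit theorem and the analyticity of the diffusivity for biased walks in an ergodic environment on $\mathbb Z$. Their hypothesis on the environment is Gordin's condition for the crossing times of the walk, so a single application of the stationary martingale CLT is enough. The moment exponent drops from $2+\varepsilon$ to $2$, and the same martingale gives analyticity with no extra hypothesis. We also give short proofs of their results on the speed, the Einstein relation and i.i.d. conductances.

## 1. The theorem and previous proofs

Let $(\omega_x)_{x\in\mathbb Z}$ be stationary and ergodic with values in $(0,1)$. For a bias $\lambda\in\mathbb R$ put
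$$
z=e^{-2\lambda},\qquad \rho_x=z\,\frac{1-\omega_x}{\omega_x},\qquad p_x=\frac1{1+\rho_x},\qquad q_x=1-p_x .
$$
Note that our $\rho_x$ includes the bias. Given $\omega$, the walk $(X_n)$ starts at $0$ and steps from $x$ to $x+1$ or $x-1$ with probabilities $p_x$ and $q_x$. We write $P_\omega,E_\omega$ for this quenched law and $\mathbb P,\mathbb E$ for its average over $\omega$. Set
$$
U_x=\sum_{i\ge1}\rho_x\rho_{x-1}\cdots\rho_{x-i+1},\qquad
V_x=\sum_{i\ge1}\rho_{x+1}\cdots\rho_{x+i},
$$
$$
S_x=1+2U_x,\qquad \Lambda=\frac{1+V_0}{p_0},\qquad m=\mathbb ES_0 .
$$
The hypotheses are:

- **(H1)** $m<\infty$ and $\mathbb E[\Lambda(p_0S_0^2+q_0S_{-1}^2)]<\infty$.
- **(H2)** $\sum_{n\ge1}\|\mathbb E[S_0-m\mid\mathcal G_{-n}]\|_2<\infty$ for some $\sigma$-fields $\mathcal G_k\supset\sigma(S_i:i\le k)$.

**Theorem 1.** *Assume (H1) and (H2), and let*
$$
v=1/m,\qquad a=\mathbb E\big[\Lambda\big(p_0(S_0-1)^2+q_0(S_{-1}+1)^2\big)\big].
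$$
*(a) Under $\mathbb P$, $(X_n-vn)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2(\lambda))$, where*
$$
\sigma^2(\lambda)=v^3a+v^3\sum_{n\in\mathbb Z}\operatorname{Cov}(S_0,S_n)\in(0,\infty).\tag{1}
$$
*The series converges absolutely.*

*(b) The function $\sigma^2$ is analytic on every open interval of values of $\lambda$ satisfying (H1) and (H2).*

This contains all of Theorem 6.2 of Faggionato and Salvi [FS], their general limit theorem, which we take as their main theorem. (Numbering refers to the arXiv version.) The two terms in (1) are their $\sigma_1^2$ and $v\sigma_2^2$. Their Assumption 6.1 is (H1) and (H2) with $S^{2+\varepsilon}$ in place of $S^2$. Section 4 treats their other two theorems and their regularity result for the speed.

**Previous proofs.** Zeitouni [Z, Theorem 2.2.1], following Kozlov and Molchanov, proves (a) under a stronger moment condition. His proof uses:

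- an ergodic invariant measure for the environment seen from the walker;
- a corrector and a quenched CLT for the corrected walk;
- a second CLT for the corrector;
- an estimate replacing the corrector at $X_n$ by the corrector at $vn$.

The proof in [FS, Appendix C] keeps all of this and adds a Borel–Cantelli argument for the Lindeberg condition.

The other standard route is the quenched Lindeberg CLT for hitting times of Alili [A], developed by Goldsheid [Gol] and Peterson [P]. To obtain (a) from it, one needs a second CLT for the quenched means and must combine the two limits. Annealed CLTs under mixing assumptions, such as [Ro], do not cover all environments satisfying (H2).

Part (b) is asserted in [FS, Theorem 6.2]. It is proved there only under an additional summability condition on covariances of products of the $\rho_x$ [FS, Proposition 6.6].

**What is new.** We do not separate the fluctuations of the walk from those of the environment. Identity (6) below puts both into one stationary martingale. This removes the environment process, the quenched CLT, the Lindeberg verification, the second CLT and the combination of limits. The martingale approximation has bounded error in $L^2$, and this gives (b). I know of no earlier proof of (b) in its stated generality.

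The individual tools are classical. Crossing times go back to Solomon [S], edge counts to Kesten, Kozlov and Spitzer [KKS], and the martingale approximation to Gordin [Gor]. The quenched moment formulas and the inversion from hitting times to positions are known [S, A, Gol]. We prove all of these here.

Besides textbook facts, the proof of Theorem 1 quotes one result.

> **Martingale CLT** (Billingsley [B], Ibragimov). If $(d_k)$ is a stationary ergodic sequence of square-integrable martingale differences, then $N^{-1/2}\sum_{k=0}^{N-1}d_k$ converges in law to $\mathcal N(0,\mathbb Ed_0^2)$.

## 2. Proof of the central limit theorem

Let $T_k$ be the hitting time of $k\ge0$. Write $\tau=T_1$, $U=U_0$ and $V=V_0$. Since $\Lambda p_0=1+V$ and $\Lambda q_0=V_{-1}$, stationarity gives
$$
a=4\,\mathbb E\big[(1+V)U^2+V(1+U)^2\big].\tag{2}
$$
So $a>0$. By (H1), $a<\infty$ and $S_0\in L^2$.

### Step 1. Two moments of a crossing time

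We show that
$$
E_\omega\tau=S_0,\qquad \mathbb E\operatorname{Var}_\omega\tau=a.\tag{3}
$$

For $x\le0$, let $R_x$ and $L_x$ count the right and left steps from $x$ up to time $\tau$. Let $\pi_x=\rho_{x+1}\cdots\rho_0$, with $\pi_0=1$. The Markov property gives $E_\omega L_x=\rho_xE_\omega R_x$. Crossings of an edge alternate, so $R_0\le1$ and $R_{x-1}\le L_x$, with equalities if $\tau<\infty$. By induction,
$$
E_\omega R_x\le\pi_x,\qquad E_\omega L_x\le\pi_{x-1},\tag{4}
$$
with equalities if $P_\omega(\tau<\infty)=1$. Summing gives $E_\omega\tau\le S_0<\infty$. Hence the equalities hold, and $E_\omega\tau=S_0$.

It follows that the Doob martingale of $\tau$ is
$$
M_n=E_\omega[\tau\mid X_0,\dots,X_n]=n\wedge\tau+\sum_{X_{n\wedge\tau}\le y\le0}S_y .
$$
It changes by $1-S_x=-2U_x$ at a right step from $x$, and by $1+S_{x-1}=2(1+U_{x-1})$ at a left step. Each $M_n$ takes finitely many values, and $E_\omega M_n^2\to E_\omega\tau^2\in[0,\infty]$ by Jensen and Fatou. Orthogonality of increments gives
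$$
\operatorname{Var}_\omega\tau=4\sum_{x\le0}\big(\pi_xU_x^2+\pi_{x-1}(1+U_{x-1})^2\big).
$$
By stationarity, $\mathbb E[\pi_{-i}f(U_{-i})]=\mathbb E[\rho_1\cdots\rho_i f(U)]$ for $f\ge0$. So the expectation of the last display is (2). This proves (3), and in particular $\mathbb E\tau^2<\infty$.

### Step 2. One stationary martingale

Let $\mathcal F_k=\sigma(\omega_i:i\le k)$. Since $\rho_i=U_i/(1+U_{i-1})$, we have $\mathcal F_k\subset\mathcal G_k$ up to null sets. Conditional expectation contracts $L^2$, so (H2) and stationarity give
$$
\sum_{n\ge1}\gamma_n<\infty,\qquad\text{where }\gamma_n=\|\mathbb E[S_n-m\mid\mathcal F_0]\|_2 .\tag{5}
$$

Given $\omega$, the times $T_{k+1}-T_k$ are independent, and the law of $T_{k+1}-T_k$ depends only on $\omega_k,\omega_{k-1},\dots$. Let $F(\omega_0,\omega_{-1},\dots;\cdot)$ be the quantile function of $\tau$ under $P_\omega$. Take i.i.d. uniform variables $(\xi_k)_{k\in\mathbb Z}$ independent of $\omega$, and put
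$$
\tau_k=F(\omega_k,\omega_{k-1},\dots;\xi_k),\qquad \mathcal H_k=\sigma(\omega_i,\xi_i:i\le k).
$$
Given $\omega$, the sequence $(\tau_0+\dots+\tau_{N-1})_{N\ge1}$ has the law of $(T_N)_{N\ge1}$, and we identify the two. The sequence $(\omega_k,\xi_k)$ is ergodic, being the product of an ergodic sequence and an i.i.d. one.

The key identity follows by integrating out $\xi_n$ and using (3):
$$
\mathbb E[\tau_n-m\mid\mathcal H_0]=\mathbb E[S_n-m\mid\mathcal F_0]\qquad(n\ge1).\tag{6}
$$
By (5) and (6), the series
$$
g_k=\sum_{n>k}\mathbb E[\tau_n-m\mid\mathcal H_k]
$$
converges in $L^2$, and $\mathbb E[\tau_k-m+g_k\mid\mathcal H_{k-1}]=g_{k-1}$. Thus $d_k=\tau_k-m+g_k-g_{k-1}$ is a stationary ergodic sequence of square-integrable martingale differences, and
$$
T_N-Nm=\sum_{k=0}^{N-1}d_k+g_{-1}-g_{N-1}.
$$
Put $s=\|d_0\|_2$. The martingale has $L^2$ norm $s\sqrt N$, and the remainder has norm at most $2\|g_0\|_2$. Together with the martingale CLT, this gives
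$$
\frac{T_N-Nm}{\sqrt N}\Rightarrow\mathcal N(0,s^2),\qquad
\frac{\operatorname{Var}T_N}{N}=s^2+O(N^{-1/2}).\tag{7}
$$

To identify $s^2$, condition on $\omega$ and use (3):
$$
\frac{\operatorname{Var}T_N}{N}=a+\frac1N\operatorname{Var}(S_0+\dots+S_{N-1}).\tag{8}
$$
Since $S_0$ is $\mathcal F_0$-measurable, $|\operatorname{Cov}(S_0,S_n)|\le\|S_0\|_2\gamma_n$ for $n\ge1$. The covariances are therefore absolutely summable, and
$$
s^2=a+\sum_{n\in\mathbb Z}\operatorname{Cov}(S_0,S_n).
$$
By (8), $s^2\ge a>0$.

### Step 3. Inversion

Let $K_n=\max_{j\le n}X_j$. Fix $y\in\mathbb R$ and put $k=\lceil vn+y\sqrt n\rceil$. Then $(n-km)/\sqrt k\to-yv^{-3/2}$, so (7) gives
$$
\mathbb P(K_n<vn+y\sqrt n)=\mathbb P(T_k>n)\longrightarrow\Phi\big(y/(v^{3/2}s)\big),
$$
where $\Phi$ is the standard normal distribution function.

Moreover, $0\le K_n-X_n\le n-T_{K_n}\le\max_{0\le j\le n}(T_{j+1}-T_j)$. Since $\mathbb E\tau^2<\infty$, for every $\delta>0$,
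$$
\mathbb P(K_n-X_n>\delta\sqrt n)\le(n+1)\,\mathbb P(\tau>\delta\sqrt n)\longrightarrow0 .
$$
This proves (a), with $\sigma^2=v^3s^2$. ∎

## 3. Proof of analyticity

The constant in the error term of (7) need not be locally bounded in $\lambda$. The following lemma shows that this does not matter. It is a variant of Bernstein's analyticity criterion, proved by the classical methods of harmonic majorants and Hartogs' lemma (compare [W] and [Hö, §1.6]).

**Lemma 2.** *Let $f_1,f_2,\dots$ be holomorphic near a closed disc $\Delta$ with real centre $x_0$, and let $L=\Delta\cap\mathbb R$. Suppose that $|f_j|\le C2^j$ on $\Delta$, and that $|f_j(x)-f(x)|\le C_x2^{-j/2}$ for each $x\in L$. Then $f$ is analytic near $x_0$.*

*Proof.* The functions
$$
u_j=\frac1j\log_2\frac{|f_{j+1}-f_j|}{3C\,2^j}
$$
are subharmonic or identically $-\infty$. They satisfy $u_j\le0$ on $\Delta$ and $\limsup_j u_j\le-3/2$ on $L$.

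For nonreal $z$ inside $\Delta$, let $\nu_z$ be the harmonic measure at $z$ of the half-disc containing $z$. By the standard properties of harmonic measure [Ra, §4.3],
$$
u_j(z)\le\int_Lu_j\,d\nu_z,\qquad\text{and}\qquad \nu_z(L)\to1\ \text{ as }z\to x_0 .
$$
Choose $\delta$ less than half the radius of $\Delta$ such that $\nu_z(L)\ge8/9$ for all nonreal $z$ in $\Delta'=\{|z-x_0|<\delta\}$. Fatou's lemma gives $\limsup_j u_j(z)\le-4/3$ for these $z$. By Fatou again, the area averages $\bar u_j$ of $u_j$ over $\Delta'$ satisfy $\limsup_j\bar u_j\le-4/3$.

If $|w-x_0|\le\delta/100$, the disc of radius $1.01\delta$ about $w$ contains $\Delta'$ and lies in $\Delta$. The sub-mean inequality and $u_j\le0$ give
$$
u_j(w)\le1.01^{-2}\,\bar u_j\le-5/4
$$
for all large $j$, uniformly in $w$. That is, $|f_{j+1}(w)-f_j(w)|\le3C\,2^{-j/4}$. So $f_j$ converges uniformly in a complex neighbourhood of $x_0$, and its holomorphic limit extends $f$. ∎

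*Proof of Theorem 1(b).* Use the variable $z=e^{-2\lambda}$. Suppose the hypotheses hold for $z$ in an open interval $J\subset(0,\infty)$. Fix $x_0\in J$ and $r\in J$ with $r>x_0$. Take a closed disc $\Delta\subset\{|z|<r\}$ centred at $x_0$ with $\Delta\cap\mathbb R\subset J$.

By (2) and Tonelli, $m$, $a$ and $Q_N=\mathbb E[(S_0+\dots+S_{N-1})^2]$ are power series in $z$ with nonnegative coefficients. They converge at $r$, and $Q_N(r)\le N^2Q_1(r)$. Hence the right side of (8), namely
$$
a(z)+Q_N(z)/N-Nm(z)^2,
$$
is holomorphic on $\{|z|<r\}$ and bounded there by $CN$. By (7), at each point of $J$ it equals $s^2+O(N^{-1/2})$. Lemma 2 with $N=2^j$ shows that $s^2$ is analytic at $x_0$. So is $\sigma^2=s^2/m^3$. ∎

This completes the proof of Theorem 1.

## 4. The other principal results of [FS]

### 4.1. The speed

Let $Y$ be either the walk above or the continuous-time walk with rates $r_x^\pm e^{\pm\lambda}$, where $(r_x^-,r_x^+)$ is positive, stationary and ergodic. The jump chain of the latter is the walk above with $\omega_x=r_x^+/(r_x^++r_x^-)$. In continuous time, $E_\omega$ conditions on all the rates.

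Let $h_x$ be the mean holding time at $x$, equal to $1$ in discrete time. There is no explosion: the jump chain visits one site infinitely often or visits a whole half-line, so $\sum_nh_{X_n}=\infty$. In discrete and continuous time respectively, put
$$
m=1+2\sum_{i\ge1}\mathbb E[\rho_1\cdots\rho_i],\qquad
m=e^{-\lambda}\sum_{i\ge0}\mathbb E[\rho_1\cdots\rho_i/r_0^+].\tag{9}
$$
Let $m^-$ be the same quantity for the reflected walk $-Y$.

**Proposition 3** ([FS, Propositions 3.1, 3.3, 4.1, 4.3]). *Almost surely $Y_t/t\to v(\lambda)$, where $v=1/m$ if $m<\infty$, $v=-1/m^-$ if $m^-<\infty$, and $v=0$ otherwise. The function $v$ is nondecreasing. There are $\lambda_-\le\lambda_+$ in $[-\infty,\infty]$ such that $v$ vanishes on $(\lambda_-,\lambda_+)$ and is strictly increasing and analytic on $(-\infty,\lambda_-)$ and on $(\lambda_+,\infty)$.*

The discrete-time law of large numbers is due to Solomon and Alili.

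*Proof.* The bounds (4) needed no hypothesis. They give $E_\omega\tau\le\sum_{x\le0}\pi_xh_x/p_x$, with equality if $\tau<\infty$ a.s. Otherwise the left side is infinite, so equality always holds. By stationarity, $\mathbb E\tau=m$.

Construct $(\tau_k)$ as in Step 2, allowing the value $\infty$. Birkhoff's theorem gives $T_k/k\to m$, and so $t^{-1}\max_{u\le t}Y_u\to1/m$. Together with reflection, this settles the case $m=m^-=\infty$.

Suppose $m<\infty$; the case $m^-<\infty$ is symmetric. Let $\ell_k$ be the lowest site visited during $[T_k,T_{k+1})$. It suffices to show that $\ell_k/k\to1$. The variables $H_k=\sum_{\ell_k\le x\le k}h_x$ are identically distributed, and $\mathbb EH_0\le\mathbb E\tau<\infty$ because each site in the sum is visited. Borel–Cantelli gives $H_k/k\to0$. On the other hand, by Birkhoff,
$$
\frac1k\sum_{(1-\delta)k\le x\le k}h_x\to\delta\,\mathbb Eh_0>0\qquad(0<\delta<1).
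$$
Hence $\ell_k>(1-\delta)k$ eventually.

Finally, each expression in (9) is a nonconstant power series in $e^{-\lambda}$ with coefficients in $[0,\infty]$. So $\{m<\infty\}$ is empty, all of $\mathbb R$, or a right half-line; call its infimum $\lambda_+$. On this set $1/m$ is positive and strictly increasing, and it is analytic in the interior. Reflection treats $\{m^-<\infty\}$ and defines $\lambda_-$. The two sets are disjoint because the speed has opposite signs on them. ∎

### 4.2. The Einstein relation

Return to discrete time. Let $\omega_x=c_x/(c_{x-1}+c_x)$, where the conductances $c_x>0$ are stationary and ergodic, and $A=\mathbb Ec_0$ and $B=\mathbb Ec_0^{-1}$ are finite. As in [FS], we use the classical fact that the unbiased walk satisfies the annealed CLT with $\sigma^2(0)=1/(AB)$ [DFGW]. Put $b_i=\mathbb E[c_0/c_i]$.

**Proposition 4.** *The Einstein relation $v'(0)=1/(AB)$ holds if and only if $\frac1n\sum_{i=1}^nb_{\pm i}\to AB$ for both signs. In particular it holds if either*

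*(i) $c_0\in L^p$ and $1/c_0\in L^q$ for conjugate $p,q\in[1,\infty]$; or*

*(ii) all $b_i$ are finite and $b_i\to AB$ as $|i|\to\infty$.*

*Proof.* Jensen's inequality gives $b_i\ge\exp\mathbb E[\log c_0-\log c_i]=1$. By Proposition 3, $v(0)=0$, and for $\lambda>0$,
$$
\frac{\pm\lambda}{v(\pm\lambda)}=\lambda+2\lambda\sum_{i\ge1}b_{\pm i}\,e^{-2\lambda i},
$$
with the left side read as $+\infty$ when the speed is zero. So the relation holds exactly when both sequences $(b_{\pm i})_{i\ge1}$ have Abel limit $AB$. Cesàro convergence implies Abel convergence. For nonnegative sequences the converse is the Hardy–Littlewood Tauberian theorem [Ha].

Under (ii), Cesàro convergence is immediate. Under (i), write $b_i=\mathbb E[c_0/c_i]=\mathbb E[c_{-i}/c_0]$. Apply the mean ergodic theorem to whichever of $c$ and $1/c$ has a finite exponent, and use Hölder's inequality. ∎

Case (i) is due to Lam and Depauw [LD], and cases (i) and (ii) form [FS, Theorem 5.1]. There (ii) is written only as $\lim_{i\to+\infty}b_i=AB$, but it must be read as above. Indeed, take $c_x=Z_x/Z_{x-1}$ with i.i.d. $Z_x\ge1$ of finite mean and infinite variance. Then $b_i=AB$ for $|i|\ge2$, but $b_1=\infty$, so $v=0$ for all $\lambda>0$. The mirror image of this example shows that negative indices must also be controlled.

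### 4.3. Independent conductances

**Proposition 5.** *Let the $c_x$ be i.i.d., with $C=\mathbb Ec_0^2$ and $D=\mathbb Ec_0^{-2}$ finite. The annealed CLT holds for every $\lambda$, and $\sigma^2$ is even. For $\lambda>0$, with $t=1/(e^{2\lambda}-1)$,*
$$
\sigma^2(\lambda)=\frac{4}{(1+2ABt)^3}\left[\frac{2t^2(C+2A^2t)(D+2B^2t)}{1+2t}+ABt(1+4t)-A^2B^2t^2(3+2t)\right].
$$

This is [FS, Theorem 7.1], with the formula written in the variable $t$ and with second moments in place of $2+\varepsilon$ moments.

*Proof.* By reflection and the unbiased CLT, we may assume $\lambda>0$. Put $W=\sum_{i\ge1}z^ic_{-i}$. Then $U=W/c_0$ and $V=c_0\sum_{i\ge1}z^i/c_i$. Since $\sum_{i\ge1} z^i=t$ and $\sum_{i\ge1} z^{2i}=t^2/(1+2t)$,
$$
\mathbb EW=At,\qquad w:=\mathbb EW^2=\frac{t^2(C+2A^2t)}{1+2t}.
$$
Independence gives
$$
\mathbb EU=\mathbb EV=ABt,\quad \mathbb EU^2=Dw,\quad \mathbb E[UV]=ABt^2,\quad \mathbb E[U^2V]=B^2tw.
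$$
So (H1) holds, $m=1+2ABt$, and $a/4=(D+2B^2t)w+ABt(1+2t)$ by (2).

For $n\ge1$, $\mathbb E[U_n\mid c_j,\ j\le0]$ equals $Bz^n(c_0+W)$ plus a constant. This proves (H2) with $\mathcal G_k=\sigma(c_j:j\le k)$. It also gives
$$
\begin{aligned}
\frac14\sum_{n\in\mathbb Z}\operatorname{Cov}(S_0,S_n)
&=\operatorname{Var}U+2Bt\operatorname{Cov}(W/c_0,\,c_0+W)\\
&=Dw-A^2B^2t^2+2Bt\big(At+Bw-A^2Bt(1+t)\big).
\end{aligned}
$$
Substituting in (1) gives the formula. ∎

## References

- [A] S. Alili, Asymptotic behaviour for random walks in random environments, *J. Appl. Probab.* 36 (1999), 334–349.
- [B] P. Billingsley, The Lindeberg–Lévy theorem for martingales, *Proc. Amer. Math. Soc.* 12 (1961), 788–792.
- [DFGW] A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, *J. Stat. Phys.* 55 (1989), 787–855.
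- [FS] A. Faggionato, M. Salvi, Regularity of biased 1D random walks in random environment, arXiv:1802.07874.
- [Gol] I. Ya. Goldsheid, Simple transient random walks in one-dimensional random environment: the central limit theorem, *Probab. Theory Related Fields* 139 (2007), 41–64.
- [Gor] M. I. Gordin, The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.
- [Ha] G. H. Hardy, *Divergent Series*, Oxford University Press, 1949.
- [Hö] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
- [KKS] H. Kesten, M. V. Kozlov, F. Spitzer, A limit law for random walk in a random environment, *Compositio Math.* 30 (1975), 145–168.
- [LD] H.-C. Lam, J. Depauw, Einstein relation for reversible random walks in random environment on $\mathbb Z$, *Stochastic Process. Appl.* 126 (2016), 983–996.
- [P] J. Peterson, *Limiting Distributions and Large Deviations for Random Walks in Random Environments*, PhD thesis, University of Minnesota, 2008, arXiv:0810.0257.
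- [Ra] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.
- [Ro] A. Roitershtein, Transient random walks on a strip in a random environment, *Ann. Probab.* 36 (2008), 2354–2387.
- [S] F. Solomon, Random walks in a random environment, *Ann. Probab.* 3 (1975), 1–31.
- [W] J. L. Walsh, Note on the degree of convergence of sequences of analytic functions, *Trans. Amer. Math. Soc.* 47 (1940).
- [Z] O. Zeitouni, Random walks in random environment, in *Lectures on Probability Theory and Statistics*, Lecture Notes in Math. 1837, Springer, 2004, 189–312.
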